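\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[DIV15]{typearea}

\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\large\bf A short proof of the bounded law of the iterated logarithm
for unbounded functions of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For expanding interval maps with a neutral fixed point, and for a wide class of
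unbounded observables, Dedecker, Gou\"ezel and Merlev\`ede obtained a bounded
law of the iterated logarithm in the form of a convergent series, together with
a strong invariance principle for the associated Markov chain. We give a
shorter proof under the same hypotheses, which uses neither operator renewal
theory nor an exponential inequality for dependent variables. The rate of mixing
comes from a compactness argument, the invariance principle from Doob's
inequality and the martingale case, and the series from the conditional
Borel--Cantelli lemma. The series is shown to converge for every constant larger
than $\sqrt2\,\sigma$, where $\sigma^2$ is the asymptotic variance.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

A neutral fixed point slows down the mixing of an expanding map. The almost sure
behavior of the Birkhoff sums of an unbounded function then depends on a balance
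between the tail of the function and the rate of mixing. This balance is the
subject of the main theorem of Dedecker, Gou\"ezel and Merlev\`ede (2010), a
paper to which we refer as DGM. Our purpose is to prove that theorem by
elementary means. The maps are theirs, and need not have a Markov partition.

\begin{defn}
Let $\gamma\in(0,1)$. A generalized Pomeau--Manneville (GPM) map of parameter
$\gamma$ is a topologically transitive map $T$ of $[0,1]$ for which there are
points $0=y_0<\dots<y_d=1$ with the following properties. On each
$I_k=(y_k,y_{k+1})$, $T$ agrees with a $C^1$ map $T_{(k)}$ defined on
$\overline{I_k}$, and
\begin{enumerate}
\item if $k\geq1$, then $T_{(k)}$ is $C^2$ and $|T_{(k)}'|>1$ on
$\overline{I_k}$;
\item $T_{(0)}(0)=0$ and $T_{(0)}'(0)=1$; on $(0,y_1]$ the map $T_{(0)}$ is
$C^2$ with $T_{(0)}'>1$; and $T_{(0)}''(x)\sim cx^{\gamma-1}$ at $0$, with $c>0$.
\end{enumerate}
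\end{defn}

Such a map preserves a unique absolutely continuous probability $\nu$. This
measure is ergodic, and its density $h$ is bounded below by a positive constant
(Zweim\"uller (1998), Theorem 1; see Section 1.1 of DGM for its application to
this class). We use nothing else about $\nu$. Let $K$ be the Markov operator
defined by $\nu(g\,Kf)=\nu(f\cdot g\circ T)$. A stationary chain $(Y_i)$ with
kernel $K$ and marginal $\nu$ runs through backward orbits: $T(Y_{i+1})=Y_i$
almost surely. It is ergodic, being the time reversal of $(T,\nu)$.

For H\"older observables, the rate of mixing and the strong invariance principle
are due to Young (1999) and to Melbourne and Nicol (2005). To reach unbounded
observables, DGM estimate $K^n$ on functions of bounded variation through the
operator renewal theory of Sarig (2002) and Gou\"ezel (2004, 2007), a method also
used for non-Markov maps by Hu and Vaienti (2019). They then prove a Fuk--Nagaev
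inequality involving two-point dependence coefficients, and derive the bounded
law from it. Their invariance principle comes last, from the bounded law,
Gordin's ${\mathbb L}^1$ theorem and a zero-one law of Voln\'y and Samek (2000).
Merlev\`ede and Rio (2012) obtained error rates under stronger tail conditions.
Dedecker, Gou\"ezel and Merlev\`ede (2012) extended the invariance principle to
the sequence $f\circ T^i$ itself, taking the bounded law of DGM as an input; see
also Cuny and Merlev\`ede (2015) for reverse martingale methods.

We reverse the order of the two conclusions. The proof has three steps.
\begin{enumerate}
\item \emph{The probabilistic step.} In the martingale--coboundary
decomposition, the transfer function is merely integrable, but its product with
the observable is integrable too. Doob's inequality, applied to one explicit
submartingale, then shows that the coboundary is $o(\sqrt n)$. This gives the
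invariance principle directly.
\item \emph{The dynamical step.} On a suitable Banach space the transfer operator
is power bounded, and by compactness its distance $\delta_n$ to equilibrium tends
to $0$. This qualitative fact improves itself to
$\delta_{2n}\leq o(1)\delta_n+Cn^{-(1-\gamma)/\gamma}$, which gives the rate. No
spectral analysis is involved.
\item \emph{From the invariance principle to the series.} Large fluctuations on
lacunary blocks of time occur only finitely often. These events are almost
independent of the past, so their probabilities are summable.
\end{enumerate}
Apart from the properties of $\nu$ recalled above and textbook facts, the only
result we quote is the strong invariance principle for stationary martingale
differences, which DGM use as well. It is stated in the appendix.

\subsection{Statement of the result for intermittent maps}

\begin{defn}
A tail function is a non-increasing, right continuous function
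$H:\R_+\to[0,1]$ with $\int_0^\infty tH(t)\,dt<\infty$. The class $\Mon(H,\nu)$
consists of the functions $f$ that are monotonic on an open interval, vanish
outside it, and satisfy $\nu(|f|>t)\leq H(t)$ for all $t$. The class $\F(H,\nu)$
is the ${\mathbb L}^1(\nu)$ closure of the finite sums $\sum c_\ell f_\ell$ with
$f_\ell\in\Mon(H,\nu)$ and $\sum|c_\ell|\leq1$.
\end{defn}

We write $\bar f=f-\nu(f)$ and, for $n\geq3$, $\ell_n=\sqrt{n\ln\ln n}$.

\begin{thm}\label{main}
Consider a GPM map $T$ of parameter $\gamma<1/2$, a tail function $H$ such that
\begin{equation}\label{cond}
\int_0^\infty t\,H(t)^{\frac{1-2\gamma}{1-\gamma}}\,dt<\infty ,
\end{equation}
and $f\in\F(H,\nu)$. The series
$\sigma^2=\nu(\bar f^2)+2\sum_{k\geq1}\nu(\bar f\cdot f\circ T^k)$ is absolutely
convergent, its sum is nonnegative, and the following holds.
\begin{enumerate}
\item For every $A>\sqrt2\,\sigma$,
\begin{equation}\label{series}
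\sum_{n\geq3}\frac1n\,\nu\Big(\max_{1\leq k\leq n}
\Big|\sum_{i=0}^{k-1}\bar f\circ T^i\Big|\geq A\ell_n\Big)<\infty ,
\end{equation}
and $\limsup_n\ell_n^{-1}\big|\sum_{i=0}^{n-1}\bar f\circ T^i\big|\leq A$ almost
everywhere.
\item Let $(Y_i)_{i\geq1}$ be a stationary Markov chain with kernel $K$ and
marginal $\nu$. On a possibly larger probability space there are independent
$\mathcal N(0,\sigma^2)$ variables $Z_i$ such that
$\sum_{i=1}^n(\bar f(Y_i)-Z_i)=o(\ell_n)$ almost surely.
\end{enumerate}
\end{thm}

This is Theorem 1.5 of DGM, where \eqref{series} is stated for some constant $A$.
The value $\sqrt2\,\sigma$ in the almost everywhere statement is already a
consequence of their 2012 paper. We do not reprove their Theorems 1.6 and 1.7 on
rates in the strong law, whose only dynamical input is the interval case of
Proposition \ref{mix} below.

\subsection{A general result for stationary sequences}

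\begin{prop}\label{cob}
Let $(X_n,U_n)_{n\geq0}$ be a stationary sequence of pairs of real variables,
adapted to a filtration $(\M_n)_{n\geq0}$. Assume that $X_0^2$, $U_0$ and
$X_0U_0$ are integrable, and that
\[
D_n=X_n+U_n-U_{n-1}\quad\text{satisfies}\quad\E(D_n|\M_{n-1})=0
\quad\text{for all }n\geq1 .
\]
Then $U_n=o(\sqrt n)$ almost surely, and $\E(D_1^2)=\E(X_0^2+2X_0U_0)<\infty$.
\end{prop}

The decomposition is Gordin's (1969); on the square integrability of $D_1$ in the
${\mathbb L}^1$ setting, see Esseen and Janson (1985). The hypothesis on $X_0U_0$
is of the kind introduced by Dedecker and Rio (2000) for the weak invariance
principle. Voln\'y and Samek (2000) and Giraudo (2016) control the coboundary
under separate moment conditions on the transfer function and on its increment.
Our proof is a discrete form of Tanaka's formula.

\subsection{A mixing estimate for intermittent maps}

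Put $\beta=(1-\gamma)/\gamma$. An $n$-cylinder is a nonempty set of the form
$\bigcap_{i=0}^{n-1}T^{-i}I_{k_i}$. The $n$-cylinders are intervals, and form a
partition $\cP_n$ up to finitely many points; $\cP_0$ is the trivial partition.

\begin{prop}\label{mix}
For a GPM map of any parameter $\gamma\in(0,1)$, there is a constant $C$ such
that, for all $k\geq1$, all $n\geq0$, every interval $I$ and every union $E$ of
$n$-cylinders,
\[
\nu\big(|K^k\I_I-\nu(I)|\big)\leq Ck^{-\beta}
\qquad\text{and}\qquad
\nu\big(|K^{n+k}\I_E-\nu(E)|\big)\leq Ck^{-\beta}.
\]
\end{prop}

The first bound is equivalent to Proposition 1.16 of DGM. Our proof keeps from
the renewal approach the idea of sorting points by their entrance time to a set
where $T$ expands. It combines this with an inequality of Lasota and Yorke (1973)
type and with compactness, in the manner of Ionescu Tulcea and Marinescu (1950).
The second bound will be applied after approximating $f$ by functions constant on
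cylinders. This device is classical: see Hofbauer and Keller (1982), or
Bunimovich and Su (2026) for a recent use.

Sections \ref{secproba} and \ref{secdyn} contain the proofs of Propositions
\ref{cob} and \ref{mix}, and Theorem \ref{main} is deduced in Section
\ref{secmain}. The value of the constant $C$ may change at each occurrence.

\section{Proof of the probabilistic result}\label{secproba}

For $t>0$, let $\varphi_t(x)=(|x|-t)_+$, and put $W_n=|X_n|+|U_n|$. The function
$\varphi_t$ is convex and $1$-Lipschitz, and it vanishes on $[-t,t]$. Hence
\begin{equation}\label{lip}
|\varphi_t(X_n+U_n)-\varphi_t(U_n)|\leq|X_n|\I_{W_n>t}.
\end{equation}
Since $U_{n-1}=\E(X_n+U_n|\M_{n-1})$, Jensen's inequality and \eqref{lip} show
that
\[
\varphi_t(U_n)+\sum_{k=1}^n|X_k|\I_{W_k>t}
\]
is a nonnegative submartingale. By Doob's inequality,
\[
\p\Big(\max_{k\leq n}|U_k|\geq2t\Big)\leq
\frac{\E|U_0|}{t}+\frac nt\,\E\big(|X_0|\I_{W_0>t}\big).
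\]
Take $n=4^j$ and $t=\varepsilon2^j$. The sum over $j\geq0$ of the right hand side
is at most $2\varepsilon^{-1}\E|U_0|+2\varepsilon^{-2}\E(|X_0|W_0)$, which is
finite. The Borel--Cantelli lemma gives $U_n=o(\sqrt n)$ almost surely.

For the variance, let $\varphi_t'(x)=\sign(x)\I_{|x|>t}$ and
\[
\Delta_t=\varphi_t(U_0+D_1)-\varphi_t(U_0)-\varphi_t'(U_0)D_1\geq0 .
\]
As $\int_0^\infty\varphi_t(x)\,dt=x^2/2$ and $\int_0^\infty\varphi_t'(x)\,dt=x$,
we have $\int_0^\infty\Delta_t\,dt=D_1^2/2$. The martingale property and
stationarity give
$\E(\Delta_t)=\E\big(\varphi_t(X_1+U_1)-\varphi_t(U_1)\big)$. We integrate this
identity in $t$. Fubini's theorem applies on the left by positivity, and on the
right by \eqref{lip}, since $\E(|X_1|W_1)<\infty$. The result is
$\E(D_1^2)=\E\big((X_1+U_1)^2-U_1^2\big)$. \qed

\section{Proof of the dynamical estimate}\label{secdyn}

Let $\lambda$ be Lebesgue measure, $\|\cdot\|_1$ the norm of
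${\mathbb L}^1(\lambda)$, and $Lg(x)=\sum_{Ty=x}g(y)/|T'(y)|$. The operator $L$
is a contraction of ${\mathbb L}^1(\lambda)$, and $Kf=L(hf)/h$. In this section
functions are complex valued, defined almost everywhere, and extended by $0$
outside $[0,1]$. We denote by $\V(g)$ the least total variation on $\R$ of a
version of $g$, and by $\var_W(g)$ the same quantity on an open interval $W$.
Recall that
\[
\|g\|_1\leq\|g\|_\infty\leq\V(g),\qquad \V(fg)\leq\V(f)\V(g),\qquad
\V(\I_Ig)\leq\V(g)
\]
for any interval $I$. If $W$ is an interval inside an $n$-cylinder, a monotonic
change of variable gives
\begin{equation}\label{change}
\V\big(L^n(\I_Wg)\big)=\V\big(\I_W\,g/|(T^n)'|\big).
\end{equation}

Let $z_0=y_1$ and $z_j=T_{(0)}^{-1}(z_{j-1})$. Put $J_0=(y_1,1)$ and
$J_j=(z_j,z_{j-1})$ for $j\geq1$, so that the points of $J_j$ first enter $J_0$
at time $j$. Since $T(x)-x\sim c'x^{1+\gamma}$ at $0$, with $c'>0$, the differences
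$z_j^{-\gamma}-z_{j-1}^{-\gamma}$ tend to $\gamma c'$. Hence $z_j$ is of order
$j^{-1/\gamma}$ and $\lambda(J_j)$ is of order $j^{-1-1/\gamma}=j^{-\beta-2}$.
For $j\geq1$, $T^j$ maps $J_j$ onto the fixed interval $TJ_1$, and
\[
\var_{J_j}\big(\ln(T^j)'\big)\leq\sum_{i=1}^j\var_{J_i}(\ln T')
\leq\int_0^{y_1}|T''|\,d\lambda<\infty .
\]
So $1/(T^j)'$ is comparable to $\lambda(J_j)$ on $J_j$, and, for all $j\geq0$,
\begin{equation}\label{dist}
\V\big(\I_{J_j}/(T^j)'\big)\leq C(j+1)^{-\beta-2}.
\end{equation}

We measure each piece of a function after pushing it to $J_0$. Define
\[
B_jg=L^j(\I_{J_j}g),\qquad \|g\|=\sup_{j\geq0}\,(j+1)^{\beta+1}\V(B_jg),\qquad
\B=\{g:\|g\|<\infty\}.
\]
By \eqref{change} and \eqref{dist},
\begin{equation}\label{Bj}
\V(B_jg)\leq C(j+1)^{-\beta-2}\V(g),
\end{equation}
so $\B$ contains the functions of bounded variation. For an interval $I$, we have
$B_j(\I_Ig)=\I_{T^j(I\cap J_j)}B_jg$, whence $\|\I_Ig\|\leq\|g\|$. Finally,
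\begin{equation}\label{tight}
\|\I_{J_j}g\|_1=\|B_jg\|_1\leq(j+1)^{-\beta-1}\|g\| .
\end{equation}
Thus $\|g\|_1\leq C\|g\|$. By Helly's theorem on each $J_j$ and \eqref{tight},
the closed unit ball of $\B$ is compact in ${\mathbb L}^1(\lambda)$.

\subsection{Boundedness of the iterates}

\begin{lma}\label{two}
There are constants $C$, $C_m$ and a sequence $\theta_k\to0$ such that, for all
$g\in\B$, $j\geq0$ and $m\geq1$,
\begin{align}
\sum_{P\in\cP_1}\V\big(B_jL(\I_Pg)\big)
&\leq\V(B_{j+1}g)+C(j+1)^{-\beta-2}\V(B_0g),\label{step}\\
\sum_{P\in\cP_m}\V\big(B_0L^m(\I_Pg)\big)
&\leq2\sum_{i=0}^m\theta_{m-i}\V(B_ig)+C_m\|g\|_1.\label{LY}
\end{align}
\end{lma}

\begin{proof}
For $P=I_0$ we have $B_jL(\I_Pg)=B_{j+1}g$. Any other $P\in\cP_1$ lies in $J_0$,
and $\V(L(\I_Pg))\leq C\V(B_0g)$ by \eqref{change}. With \eqref{Bj}, this proves
\eqref{step}.

Let $\theta_k$ be the supremum of $w_k=1/|(T^k)'|$ on $J_0\cap T^{-k}J_0$. An
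orbit going from $J_0$ to $J_0$ in $k$ steps either visits $J_0$ at least
$\sqrt k$ times, or crosses $J_j,\dots,J_1$ for some $j\geq\sqrt k-1$. Since
$|T'|\geq1$ everywhere and $\inf_{J_0}|T'|>1$, \eqref{dist} shows that
$\theta_k\to0$.

Let $u$ be supported in $J_0$, let $Q\in\cP_k$, and suppose that the interval
$W=Q\cap J_0\cap T^{-k}J_0$ is nonempty. Up to time $k$, the orbits starting in
$W$ stay in $[z_k,1]$, so $w_k'$ is bounded on $W$. By \eqref{change},
\[
\V\big(B_0L^k(\I_Qu)\big)=\V(\I_Ww_ku)
\leq2\var_W(w_ku)+\frac2{\lambda(W)}\int_W|w_ku|\,d\lambda
\leq2\theta_k\var_W(u)+C_k\int_W|u|\,d\lambda .
\]
Summing over the finitely many $Q$, we get
\begin{equation}\label{LY0}
\sum_{Q\in\cP_k}\V\big(B_0L^k(\I_Qu)\big)\leq2\theta_k\V(u)+C_k\|u\|_1 .
\end{equation}
Now write $g=\sum_i\I_{J_i}g$. The terms with $i>m$ contribute nothing to the
left side of \eqref{LY}. If $i\leq m$ and $P\in\cP_m$ meets $J_i$, then
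$L^m(\I_{P\cap J_i}g)=L^{m-i}(\I_QB_ig)$ for some $Q\in\cP_{m-i}$, and distinct
$P$ give distinct $Q$. So \eqref{LY} follows from \eqref{LY0} with $u=B_ig$ and
$k=m-i$.
\end{proof}

We set $\varepsilon_m=2\sum_{i=0}^m\theta_{m-i}(i+1)^{-\beta-1}$. This tends to
$0$ by dominated convergence.

\begin{lma}\label{bounded}
There is a constant $C$ such that $\|L^n(\I_Eg)\|\leq C\|g\|$ for all $g\in\B$,
all $n\geq0$ and every union $E$ of $n$-cylinders. In particular,
$\|L^ng\|\leq C\|g\|$.
\end{lma}

\begin{proof}
Let
\[
b_{n,j}=\sum_{P\in\cP_n}\V\big(B_jL^n(\I_Pg)\big),\qquad
N_n=\sup_{j\geq0}\,(j+1)^{\beta+1}b_{n,j}.
\]
It is enough to prove that $N_n\leq C\|g\|$. Note that
$L^{n+m}(\I_{P\cap T^{-n}Q}\,g)=L^m\big(\I_QL^n(\I_Pg)\big)$. Applying
\eqref{step} to each $L^n(\I_Pg)$ and summing over $P\in\cP_n$, we find
$b_{n+1,j}\leq b_{n,j+1}+C(j+1)^{-\beta-2}b_{n,0}$. By iteration,
\begin{equation}\label{renew}
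b_{n,j}\leq b_{0,j+n}+C\sum_{k=1}^n(j+k)^{-\beta-2}\,b_{n-k,0}.
\end{equation}
Hence there is a constant $C_*$ such that
\[
N_n\leq\|g\|+C_*\max_{k<n}b_{k,0}.
\]
As $b_{k,0}\leq N_k$, a first consequence is $N_n\leq(1+C_*)^n\|g\|$. In the same
way, \eqref{LY} gives $b_{n+m,0}\leq\varepsilon_mN_n+C_m\|g\|_1$. Fix $m$ with
$C_*\varepsilon_m\leq1/2$. Bounding $b_{k,0}$ by $(1+C_*)^m\|g\|$ if $k<m$, and
by the last inequality otherwise, we obtain
$N_n\leq C\|g\|+\frac12\max_{k<n}N_k$. By induction, $N_n\leq2C\|g\|$.
\end{proof}

\subsection{Convergence without a rate}

\begin{lma}\label{soft}
The density $h$ belongs to $\B$, and
$\delta_n=\sup_{\|g\|\leq1}\|L^ng-\lambda(g)h\|_1$ decreases to $0$.
\end{lma}

\begin{proof}
Let $\psi$ be an eigenfunction: $\psi\circ T=\omega\psi$ with $|\omega|=1$. By
ergodicity we may assume $|\psi|=1$, and the eigenspace is $\mathbb C\psi$. This
is also the space of fixed vectors of $\omega K$ in ${\mathbb L}^2(\nu)$, because
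a contraction and its adjoint have the same fixed vectors. Choose an interval $I$
with $\int_I\overline\psi\,d\lambda\neq0$. The mean ergodic theorem for
$\omega K$, applied to the bounded function $\I_I/h$, gives
\[
\frac1n\sum_{k<n}\omega^kL^k\I_I\longrightarrow
\Big(\int_I\overline\psi\,d\lambda\Big)h\psi
\quad\text{in }{\mathbb L}^1(\lambda).
\]
These averages are bounded in $\B$ by Lemma \ref{bounded}, so $h\psi\in\B$. The
case $\psi=1$ shows that $h\in\B$. Since $h$ is bounded below, every such $\psi$
has bounded variation on $J_0$.

Some branch $T_{(k)}$ with $k\geq1$ takes the value $0$. Otherwise we would have
$T^{-1}(0,z_j)=(0,z_{j+1})$ for large $j$, up to finitely many points, and then
$\nu(J_{j+1})=0$ by invariance. For this branch,
$\psi=\omega\,\psi\circ T_{(k)}^{-1}$ near $0$. Therefore $\psi$ has an essential
limit at $0$, of modulus one. Letting $x\to0$ in $\psi(Tx)=\omega\psi(x)$ yields
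$\omega=1$.

Thus $T$ is weakly mixing. Consequently there are times $n_i\to\infty$ such that
$\nu(F\cap T^{-n_i}G)\to\nu(F)\nu(G)$ for all Borel sets $F,G$. For $g\in\B$, it
follows that $L^{n_i}g\to\lambda(g)h$ weakly in ${\mathbb L}^1(\lambda)$. By Lemma
\ref{bounded} and compactness, the convergence holds in norm. Since $L$ is a
contraction fixing $h$, the sequence $\|L^ng-\lambda(g)h\|_1$ decreases to $0$.
By Dini's theorem, it does so uniformly on the compact set $\{\|g\|\leq1\}$.
\end{proof}

\subsection{Proof of Proposition \ref{mix}}

Let $u_n$ be the supremum of $\V(B_0L^ng)$ over all $g$ with $\|g\|\leq1$ and
$\lambda(g)=0$. By Lemma \ref{bounded} and \eqref{LY}, the sequence $u_n$ is
bounded and $u_{n+m}\leq C\varepsilon_m+C_m\delta_n$. Letting $n$ and then $m$
tend to infinity, we see that $u_n\to0$.

Fix such a $g$ and $n\geq4$. Write $g=g_1+g_2$, where
$g_2=\sum_{j\geq n}\I_{J_j}g$. By \eqref{tight}, $\|g_2\|_1\leq Cn^{-\beta}$.
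Moreover $B_{j+n}g_1=0$ for $j\geq0$, and $B_0L^ig_1=B_0L^ig$ for $i<n$. Inequality
\eqref{step} also bounds $\V(B_jLg)$, by subadditivity. Iterating it as in
\eqref{renew}, now without cutting into cylinders, we get
\[
\|L^ng_1\|\leq C\sup_{j\geq0}\sum_{k=1}^n
\frac{(j+1)^{\beta+1}}{(j+k)^{\beta+2}}\,u_{n-k}.
\]
The $k$-th weight is at most $1/k$, and the sum of the weights is bounded
uniformly in $j$ and $n$. Separating the terms with $n-k<\sqrt n$ from the
others, we obtain
\[
\|L^ng_1\|\leq\eta_n:=Cn^{-1/2}+C\sup_{i\geq\sqrt n}u_i ,
\qquad\text{and}\qquad\eta_n\to0 .
\]
We apply the definition of $\delta_n$ to $L^ng_1$, whose integral is
$-\lambda(g_2)$:
\[
\|L^{2n}g\|_1\leq\delta_n\|L^ng_1\|+2\|g_2\|_1\leq\eta_n\delta_n+Cn^{-\beta}.
\]
For an arbitrary $g$ in the unit ball, $g-\lambda(g)h$ has zero integral and norm
at most $C$. Therefore
\[
\delta_{2n}\leq C\eta_n\delta_n+Cn^{-\beta}.
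\]
For large $n$, this implies $(2n)^\beta\delta_{2n}\leq\frac12n^\beta\delta_n+C$.
So $n^\beta\delta_n$ is bounded along the powers of $2$, and
$\delta_n\leq Cn^{-\beta}$ for all $n\geq1$ by monotonicity.

The two quantities in Proposition \ref{mix} are equal to
$\|L^kg-\lambda(g)h\|_1$, with $g=\I_Ih$ and $g=L^n(\I_Eh)$ respectively. In both
cases $\|g\|\leq C\|h\|$, and the proposition follows. \qed

\section{Proof of the main result, Theorem \ref{main}}\label{secmain}

From now on $\gamma<1/2$, that is $\beta>1$. For $n\geq1$, put
\[
H_n(t)=\min(H(t),n^{-\beta}),\qquad a_n=\int_0^\infty(1+t)H_n(t)\,dt .
\]
We have $\sum_nH_n(t)\leq CH(t)^{1-1/\beta}$ and
$1-1/\beta=(1-2\gamma)/(1-\gamma)$. Hence \eqref{cond} gives $\sum a_n<\infty$.
As $a_n$ is non-increasing, $na_n$ is bounded.

\begin{lma}\label{obs}
Let $f\in\F(H,\nu)$, and let $f_n$ be its conditional expectation with respect to
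$\cP_n$ under $\nu$. Then $\nu(f^2)<\infty$ and
\[
\nu\big((1+|f|)\,|K^n\bar f|\big)\leq Ca_n,\qquad\nu(|f-f_n|)\leq Ca_n .
\]
\end{lma}

\begin{proof}
By convexity and Fatou's lemma, it suffices to bound $\nu(f^2)$,
$\nu((1+|g|)|K^n\bar f|)$ and $\nu(|f-f_n|)$ uniformly over
$f,g\in\Mon(H,\nu)$. Clearly $\nu(f^2)\leq2\int_0^\infty tH(t)\,dt$. Write
\[
f=\int_0^\infty(\I_{f>t}-\I_{f<-t})\,dt ,
\]
and let $I$ be either $\{f>t\}$ or $\{f<-t\}$. This is an interval with
$\nu(I)\leq H(t)$. The function $e=|K^n\I_I-\nu(I)|$ is at most $1$, and
$\nu(e)\leq CH_n(t)$ by Proposition \ref{mix} and the trivial bound $2\nu(I)$.
Hence
\[
\nu(|g|e)=\int_0^\infty\nu(\I_{|g|>s}\,e)\,ds
\leq C\int_0^\infty\min(H_n(s),H_n(t))\,ds .
\]
The integral in $t$ of the last integral equals $2\int_0^\infty tH_n(t)\,dt$,
which proves the first estimate.

If $P\in\cP_{n+1}$, then $K^n\I_P$ vanishes outside one of the intervals $I_k$.
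Since $P$ is an interval, Proposition \ref{mix} gives
$\nu(P)(1-\nu(I_k))\leq Cn^{-\beta}$. So every $n$-cylinder has measure at most
$Cn^{-\beta}$. Now $\I_I$ differs from its conditional expectation on at most two
$n$-cylinders. Their distance in ${\mathbb L}^1(\nu)$, which is also at most
$2\nu(I)$, is thus at most $CH_n(t)$. Integrating in $t$ gives the second
estimate.
\end{proof}

\subsection{The variance and Item 2}

As $\nu(\bar f\cdot f\circ T^k)=\nu(fK^k\bar f)$, Lemma \ref{obs} shows that the
series defining $\sigma^2$ converges absolutely. It also shows that
$\chi=\sum_{k\geq1}K^k\bar f$ and $\bar f\chi$ belong to ${\mathbb L}^1(\nu)$, with
$\nu(\bar f^2+2\bar f\chi)=\sigma^2$.

Extend the chain by $Y_0=T(Y_1)$, and set
\[
\M_n=\sigma(Y_0,\dots,Y_n),\qquad X_n=\bar f(Y_n),\qquad U_n=\chi(Y_n),\qquad
S_n=X_1+\dots+X_n .
\]
Since $K(\bar f+\chi)=\chi$, Proposition \ref{cob} applies. It gives
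$\sigma^2=\E(D_1^2)\geq0$ and
\[
S_n=\sum_{i=1}^nD_i+U_0-U_n=\sum_{i=1}^nD_i+o(\sqrt n)\quad\text{almost surely.}
\]
The martingale differences $D_i$ are stationary and ergodic, so Item 2 follows
from Theorem \ref{martASIP}.

\subsection{Item 1}

Let $\Phi_n=\max_{1\leq k\leq n}\big|\sum_{i=0}^{k-1}\bar f\circ T^i\big|$, and
define $\Psi_n$ in the same way with $f_n$ in place of $f$. The function $\Psi_n$
is constant on $2n$-cylinders, and by Lemma \ref{obs},
\begin{equation}\label{approx}
\nu(|\Phi_n-\Psi_n|)\leq Cna_n\leq C .
\end{equation}
We first prove that, for any integers $n_j\geq3$ with $n_{j+1}\geq4n_j$,
\begin{equation}\label{lac}
\sum_j\nu(\Phi_{n_j}\geq A\ell_{n_j})<\infty
\qquad\text{for every }A>\sqrt2\,\sigma .
\end{equation}

Since $T^i(Y_{4n})=Y_{4n-i}$, we have
$\Phi_n(Y_{4n})=\max_{1\leq k\leq n}|S_{4n}-S_{4n-k}|$. By Item 2, this differs
by $o(\ell_n)$ from the same maximum formed with the Gaussian variables $Z_i$. The
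Gaussian maximum is zero if $\sigma=0$. Otherwise it exceeds $a\ell_n$ with
probability at most $2(\ln n)^{-a^2/(2\sigma^2)}$, which is summable along
$(n_j)$ for $a>\sqrt2\,\sigma$. Using the Borel--Cantelli lemma, and then
\eqref{approx} with $\sum_j1/\ell_{n_j}<\infty$, we obtain
\[
\limsup_{j\to\infty}\frac{\Psi_{n_j}(Y_{4n_j})}{\ell_{n_j}}
=\limsup_{j\to\infty}\frac{\Phi_{n_j}(Y_{4n_j})}{\ell_{n_j}}
\leq\sqrt2\,\sigma\quad\text{almost surely.}
\]
Fix $a\in(\sqrt2\,\sigma,A)$ and let $E_j=\{\Psi_{n_j}\geq a\ell_{n_j}\}$. The
event $\{Y_{4n_j}\in E_j\}$ belongs to $\M_{n_{j+1}}$, and almost surely only
finitely many of these events occur. By Lemma \ref{levy},
\[
\sum_j\p(Y_{4n_j}\in E_j|\M_{n_j})=\sum_jK^{3n_j}\I_{E_j}(Y_{n_j})<\infty
\quad\text{almost surely.}
\]
On the other hand, $E_j$ is a union of $2n_j$-cylinders, so Proposition
\ref{mix} gives
\[
\E\sum_j\big|K^{3n_j}\I_{E_j}(Y_{n_j})-\nu(E_j)\big|
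\leq C\sum_jn_j^{-\beta}<\infty .
\]
Comparing the two series, we conclude that $\sum_j\nu(E_j)<\infty$. By
\eqref{approx} and Markov's inequality,
$\nu(\Phi_{n_j}\geq A\ell_{n_j})\leq\nu(E_j)+C/((A-a)\ell_{n_j})$, and \eqref{lac}
is proved.

Finally, given $A>\sqrt2\,\sigma$, choose $\rho>1$ and $A'$ such that
$\sqrt2\,\sigma<A'<A/\sqrt\rho$, and let $m_j=\lfloor\rho^j\rfloor$. Apart from
its first terms, $(m_j)$ is a finite union of sequences to which \eqref{lac}
applies. So the sets $F_j=\{\Phi_{m_j}\geq A'\ell_{m_j}\}$ have summable measures.
Since $\ell_{m_j}/\ell_{m_{j-1}}\to\sqrt\rho$, for large $j$ we have
\[
\{\Phi_n\geq A\ell_n\}\subset F_j\qquad\text{whenever }m_{j-1}<n\leq m_j .
\]
The sum of $1/n$ over this range is bounded, which proves \eqref{series}. The
same inclusion and the Borel--Cantelli lemma give
$\limsup_n\Phi_n/\ell_n\leq A$ almost everywhere. \qed

\appendix
\section{Appendix}

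Here are the two classical martingale results used in Section \ref{secmain}. The
first is the real-valued case of the invariance principle of Berger (1990). The
second is L\'evy's conditional Borel--Cantelli lemma; see Hall and Heyde (1980),
Chapter 2.

\begin{thm}\label{martASIP}
Let $(D_i)_{i\geq1}$ be a stationary ergodic sequence of real martingale
differences with $\E(D_1^2)=\sigma^2<\infty$. On a possibly larger probability
space there are independent $\mathcal N(0,\sigma^2)$ variables $Z_i$ such that
$\sum_{i=1}^n(D_i-Z_i)=o(\sqrt{n\ln\ln n})$ almost surely.
\end{thm}

\begin{lma}\label{levy}
Let $(\mathcal G_j)$ be a filtration and let $G_j\in\mathcal G_{j+1}$. Almost
surely, $\sum_j\I_{G_j}$ is finite if and only if
$\sum_j\p(G_j|\mathcal G_j)$ is finite.
\end{lma}

\begin{thebibliography}{99}
\small

\bibitem{Be} E. Berger (1990). An almost sure invariance principle for stationary
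ergodic sequences of Banach space valued random variables. \emph{Probab. Theory
Related Fields} 84, 161--201.

\bibitem{BS} L. A. Bunimovich and Y. Su (2026). Statistical properties for
irregular observables in slowly mixing hyperbolic systems. arXiv:2608.15569.

\bibitem{CM} C. Cuny and F. Merlev\`ede (2015). Strong invariance principles with
rate for ``reverse'' martingale differences and applications. \emph{J. Theoret.
Probab.} 28, 137--183.

\bibitem{DGM} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede (2010). Some almost
sure results for unbounded functions of intermittent maps and their associated
Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 796--821.

\bibitem{DGM2} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede (2012). The almost
sure invariance principle for unbounded functions of expanding maps. \emph{ALEA}
9, 141--163.

\bibitem{DR} J. Dedecker and E. Rio (2000). On the functional central limit
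theorem for stationary processes. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 36, 1--34.

\bibitem{EJ} C.-G. Esseen and S. Janson (1985). On moment conditions for normed
sums of independent variables and martingale differences. \emph{Stochastic
Process. Appl.} 19, 173--182.

\bibitem{Gi} D. Giraudo (2016). Integrability conditions on coboundary and
transfer function for limit theorems. \emph{ALEA} 13; arXiv:1505.05763.

\bibitem{Gor} M. I. Gordin (1969). The central limit theorem for stationary
processes. \emph{Dokl. Akad. Nauk SSSR} 188, 739--741.

\bibitem{G04} S. Gou\"ezel (2004). Sharp polynomial estimates for the decay of
correlations. \emph{Israel J. Math.} 139, 29--65.

\bibitem{G07} S. Gou\"ezel (2007). A Borel--Cantelli lemma for intermittent
interval maps. \emph{Nonlinearity} 20, 1491--1497.

\bibitem{HH} P. Hall and C. C. Heyde (1980). \emph{Martingale Limit Theory and
Its Application}. Academic Press.

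\bibitem{HK} F. Hofbauer and G. Keller (1982). Ergodic properties of invariant
measures for piecewise monotonic transformations. \emph{Math. Z.} 180, 119--140.

\bibitem{HV} H. Hu and S. Vaienti (2019). Lower bounds for the decay of
correlations in non-uniformly expanding maps. \emph{Ergodic Theory Dynam.
Systems} 39; arXiv:1307.0359.

\bibitem{ITM} C. T. Ionescu Tulcea and G. Marinescu (1950). Th\'eorie ergodique
pour des classes d'op\'erations non compl\`etement continues. \emph{Ann. of
Math.} 52, 140--147.

\bibitem{LY} A. Lasota and J. A. Yorke (1973). On the existence of invariant
measures for piecewise monotonic transformations. \emph{Trans. Amer. Math. Soc.}
186, 481--488.

\bibitem{MN} I. Melbourne and M. Nicol (2005). Almost sure invariance principle
for nonuniformly hyperbolic systems. \emph{Comm. Math. Phys.} 260, 131--146.

\bibitem{MR} F. Merlev\`ede and E. Rio (2012). Strong approximation of partial
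sums under dependence conditions with application to dynamical systems.
\emph{Stochastic Process. Appl.} 122, 386--417.

\bibitem{Sa} O. Sarig (2002). Subexponential decay of correlations.
\emph{Invent. Math.} 150, 629--653.

\bibitem{VS} D. Voln\'y and P. Samek (2000). On the invariance principle and the
law of iterated logarithm for stationary processes. In \emph{Mathematical Physics
and Stochastic Analysis}, World Scientific, 424--438.

\bibitem{Yo} L.-S. Young (1999). Recurrence times and rates of mixing.
\emph{Israel J. Math.} 110, 153--188.

\bibitem{Zw} R. Zweim\"uller (1998). Ergodic structure and invariant densities of
non-Markovian interval maps with indifferent fixed points. \emph{Nonlinearity}
11, 1263--1276.

\end{thebibliography}

\end{document}
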